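\documentclass[11pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[colorlinks,linkcolor=black!75!red,citecolor=blue!50!black]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\newcommand\RR{\mathbb R}
\newcommand\Pp{\mathcal P}
\newcommand\id{\mathrm{id}}
\newcommand\Ho{\mathrm H}
\newcommand\shFrob{\mathbf{sh}^{\mathrm{pr}}\Frob_1}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\qloc}{QLoc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Chains}{Chains}

\title[Quasilocal Frobenius structures on the line]{A short proof that the chains on the line have no quasilocal properadic homotopy Frobenius structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson-Freyd proved that the comultiplication on the homology of $\RR$ and the multiplication on its cohomology do not come from a quasilocal action of a properadic resolution of the shifted Frobenius properad. We give a short proof. From such an action we build a closed $0$-cochain on $\RR^2$, a corrected cube of the sign function, that takes different values on the two sides of the diagonal. The argument applies to every resolution, treats the cellular and de Rham models at once, and requires no formula for any homotopy.
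\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e duality makes the homology of an oriented manifold a shifted commutative Frobenius algebra. Since both operations come from the diagonal embedding, one may hope to lift the structure to chains, up to coherent homotopy, using only operations supported near the diagonal. Johnson-Freyd \cite{JF13} called such operations \emph{quasilocal}, and showed that the hope fails already for $\RR$. A lift exists if operations are composed only along trees, as in a dioperad. His main result, \cite[Theorem~5.2]{JF13}, is that none exists if they are composed along all connected directed acyclic graphs, as in a properad. This note gives a new proof of that result.

The original proof computes the homology of the quasilocal operations and the low-weight part of the Koszul resolution, including a differential in genus two. Obstruction theory then shows that one choice of homotopies is as good as another. Finally, explicit homotopies on cellular chains are chosen, and the obstruction comes out as $-\frac1{12}$. The sequel \cite{JF14} treats the circle by evaluating a sequence of integrals. There is also an indirect argument \cite{JFaksz}, through the impossibility of wheel-free deformation quantization \cite{Dito,Mer04,Wloop}.

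The proof below needs none of these steps. To see the idea, pretend that the cochains on $\RR$ form a strict Frobenius algebra, with multiplication $\mu$ and comultiplication $\Delta$. The $1$-cochain $\Delta(1)$ on $\RR^2$ is concentrated near the diagonal. It has an antisymmetric primitive $q$, which far from the diagonal is a nonzero multiple of $\operatorname{sign}(x-y)$. The Frobenius relation gives $q\cdot\Delta(1)=\Delta(\mu(q))$, and this is zero because $\mu$ is symmetric. So $d(q^3)=3q^2\cdot\Delta(1)=0$, although $q^3$ is not constant. When the relations hold only up to homotopy, $q^3$ need not be closed. We show that it becomes closed after adding correction terms. These are supported near the diagonal, so the contradiction survives, and we never need to know what they are.

Several of the ingredients are familiar. Comparing powers of a step function is the classical way to see that distributions cannot be multiplied. Adjoining a primitive of the diagonal class to a Frobenius algebra is the basis of the Lambrechts--Stanley model of configuration spaces \cite{LS}; Naef and Willwacher \cite{NW} relate configuration spaces to homotopy Frobenius structures in dimensions at least two. Our cube is the theta graph, with two vertices and three edges. Willwacher \cite{Wor} identified that graph with the obstruction to wheel-free quantization, whose link with Johnson-Freyd's obstruction is noted in \cite{KMW}. What is new here, as far as we know, is the direct argument from the cube.

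\subsection{Outline}
Section~\ref{sec.qloc} recalls quasilocal operations and constructs the step function. Section~\ref{sec.frob} constructs the corrections inside an arbitrary resolution of the Frobenius properad. Section~\ref{sec.main} combines the two to prove Theorem~\ref{thm.main}. The dioperadic existence theorem of \cite{JF13} is neither used nor reproved.

\subsection{Conventions}
The ground field has characteristic $0$, and is $\RR$ when de Rham forms are used. Properads \cite{Val} are differential graded and need not be unital, and $\Pp(m,n)$ denotes the operations with $m$ inputs and $n$ outputs. Differentials have degree $+1$, and we use the Koszul sign rule.

We regard $\Chains_\bullet(\RR)$ as the compactly supported cochains, so that $k$-chains have degree $1-k$. To translate from the grading of \cite{JF13}, tensor $\Chains_\bullet(\RR)$ with a line $L$ of cohomological degree $1$, and tensor every properad, arity by arity, with $\End(L)$. This is invertible and preserves actions, quasiisomorphisms and supports. Afterwards the multiplication is commutative of degree $0$, and the comultiplication has degree $1$.

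\section{Quasilocality}\label{sec.qloc}

Let $A(n)$ be any one of the three complexes of cochains on $\RR^n$ used in \cite{JF13}:
\begin{enumerate}
\item smooth de Rham forms;
\item distributional de Rham forms;
\item possibly infinite linear combinations of cells of the unit cubical lattice, graded by codimension.
\end{enumerate}
In the third model, a $0$-cochain is a function that is constant on each open cube. In all three there are exterior products $A(m)\otimes A(n)\to A(m+n)$, and the Poincar\'e lemma holds: closed $1$-cochains are exact, and a $0$-cochain that is closed on a convex open set is constant there. The compactly supported subcomplex $A_c(n)$ is the $n$th tensor power of $A_c(1)=\Chains_\bullet(\RR)$, completed in the de Rham models. Thus the homology of $\RR$ is $\Ho^1_c(\RR)$, and its cohomology is spanned by the constant $1\in A(1)$.

\begin{definition}[\cite{JF13}]
Let $m,n\geq1$. A linear map $A_c(m)\to A_c(n)$, continuous in the de Rham models, is \emph{quasilocal} if its integral kernel or matrix is supported within a bounded distance of the diagonal line in $\RR^{m+n}$. These maps form a subproperad $\qloc$ of $\End(A_c(1))$.
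\end{definition}

For $f\in\qloc(m,n)$, the definition provides a number $\ell$ with the following property:
\begin{equation}\label{eq.local}
\text{near $v\in\RR^n$, $f(\alpha)$ depends only on $\alpha$ near }
\{u\in\RR^m : |u_i-v_j|\leq\ell\text{ for all }i,j\}.
\end{equation}
For a tensor product of quasilocal maps the same holds with the product of these sets, since the kernel is the product of the kernels. The sets are bounded. Hence quasilocal maps and their tensor products extend to all cochains: write $\alpha$ as a locally finite sum of compactly supported cochains, and apply the map term by term. The extensions still satisfy \eqref{eq.local}. They respect differentials, compositions and exterior products, because these identities hold term by term.

The set in \eqref{eq.local} is empty if $|v_1-v_2|>2\ell$. Writing $(x,y)$ for the coordinates on $\RR^2$, we conclude:
\begin{equation}\label{eq.strip}
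\text{if $f\in\qloc(m,2)$ and $\alpha\in A(m)$, then $f(\alpha)$ vanishes for $|x-y|\gg0$.}
\end{equation}

\begin{lemma}\label{lem.step}
Let $\Delta\in\qloc(1,2)$ be closed of degree $1$, and suppose that it induces a nonzero map $\Ho^1_c(\RR)\to\Ho^2_c(\RR^2)$. Then there are a $0$-cochain $p\in A(2)$ and a scalar $c\neq0$ such that
\[
dp=\Delta(1),\qquad p=0\ \text{ for }x-y\ll0,\qquad p=c\ \text{ for }x-y\gg0.
\]
\end{lemma}

\begin{proof}
The cochain $\Delta(1)$ is closed, so it has a primitive $p$. By \eqref{eq.strip}, $p$ is constant for $x-y\ll0$ and for $x-y\gg0$. Subtract the first constant from $p$. It remains to show that the second constant, $c$, is then nonzero.

Suppose $c=0$. Choose a $0$-cochain $\theta$ on $\RR$, smooth in the de Rham models, that is $0$ near $-\infty$ and $1$ near $+\infty$. Then $d\theta$ generates $\Ho^1_c(\RR)$. Consider
\[
\beta=\Delta(\theta)-d\bigl(\theta(x)\,p(x,y)\bigr).
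\]
Both terms vanish for $|x-y|\gg0$. By \eqref{eq.local}, both vanish for $x\ll0$, and both equal $\Delta(1)$ for $x\gg0$. So $\beta$ has compact support. But $d\beta=-\Delta(d\theta)$, so $\Delta$ induces zero on $\Ho^1_c(\RR)$, contrary to assumption.
\end{proof}

\section{Resolutions of \texorpdfstring{$\Frob_1$}{Frob1}}\label{sec.frob}

The properad $\Frob_1$ controls commutative Frobenius algebras, without unit or counit, whose comultiplication has degree $1$. Its differential is zero. For $m,n\geq1$ with $m+n\geq3$, the space $\Frob_1(m,n)$ is a line in degree $n-1$, spanned by the operation that multiplies all the inputs and then comultiplies the result. The other components vanish. In particular,
\begin{equation}\label{eq.sym}
\text{permutations of the inputs act trivially on $\Frob_1(m,n)$.}
\end{equation}

\begin{definition}
A \emph{resolution} of $\Frob_1$ is a quasiisomorphism of properads $\pi:\Pp\to\Frob_1$, together with closed elements $\mu\in\Pp(2,1)$ and $\Delta\in\Pp(1,2)$, of degrees $0$ and $1$, that lift the multiplication and the comultiplication.
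\end{definition}

A homotopy Frobenius structure is an action of a cofibrant resolution. The one chosen in \cite{JF13} is the Koszul resolution $\shFrob$, with $\mu$ and $\Delta$ its two generators of weight one.\footnote{That this particular properad is a resolution is the standard fact that $\Frob_1$ is Koszul. It is independent of \cite{JF13}: the Koszul dual of $\Frob_1$ is the properad of odd Lie bialgebras, which is Koszul \cite{Mer06,Mer04} (see also \cite[\S2.1]{KMW}), and a finitely generated quadratic properad is Koszul if and only if its dual is \cite{Val}. The fact serves only to identify $\shFrob$ as an instance of our definition, and is not used in any proof below.}

Fix any resolution. Since $\Frob_1$ has zero differential, $\pi$ is surjective. Hence the ideal $I=\ker\pi$ is acyclic.

Put $\nu=\mu\circ(\mu\otimes\id)\in\Pp(3,1)$, and let $\tau$ exchange two strands. Take six inputs, grouped in three blocks $(x_1,y_1)$, $(x_2,y_2)$, $(x_3,y_3)$, and let $\sigma$ be the permutation that reorders them as $x_1,x_2,x_3,y_1,y_2,y_3$. Our version of ``antisymmetrize, then cube'' is
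\[
T=(\nu\otimes\nu)\circ\sigma\circ(\id-\tau)^{\otimes3}\;=\;
\begin{tikzpicture}[baseline=12pt,box/.style={draw,inner sep=2pt,font=\scriptsize}]
\node[box] (L) at (-.8,1.1) {$\nu$};
\node[box] (R) at (.8,1.1) {$\nu$};
\draw (L.north) -- ++(0,.3);
\draw (R.north) -- ++(0,.3);
\foreach \k/\x in {1/-1.4,2/0,3/1.4}{
  \node[box] (b\k) at (\x,0) {$\id-\tau$};
  \draw ([xshift=-6pt]b\k.north) -- (L);
  \draw ([xshift=6pt]b\k.north) -- (R);
  \draw ([xshift=-6pt]b\k.south) -- ++(0,-.3);
  \draw ([xshift=6pt]b\k.south) -- ++(0,-.3);
}
\end{tikzpicture}\ .
\]
This is a signed sum of eight disconnected graphs, so it is a formal expression rather than an element of $\Pp$. It is closed of degree $0$. Feeding the two outputs of $\Delta$ into any one block joins the two copies of $\nu$ in each of the eight graphs, and so does give an element of $\Pp(5,2)$.

For $S\subseteq\{1,2,3\}$, say that an operation has \emph{type $S$} if it has two outputs and three blocks of inputs, where the $i$th block has one input for $i\in S$ and two for $i\notin S$. Thus $T$ has type $\emptyset$. If $t$ has type $S$ and $i\notin S$, let $t\circ_i\Delta$ be the operation of type $S\cup\{i\}$ obtained by feeding $\Delta$ into the $i$th block. Since $\Delta$ is closed and of odd degree,
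\begin{equation}\label{eq.odd}
d(t\circ_i\Delta)=(dt)\circ_i\Delta,\qquad
(t\circ_i\Delta)\circ_j\Delta=-(t\circ_j\Delta)\circ_i\Delta\quad(i\neq j).
\end{equation}

\begin{lemma}\label{lem.corr}
Put $t_\emptyset=T$. For the nonempty subsets $S\subseteq\{1,2,3\}$, there are elements $t_S\in I$ of type $S$ and degree $0$ such that
\begin{equation}\label{eq.corr}
dt_S+\sum_{i\in S}t_{S\setminus\{i\}}\circ_i\Delta=0.
\end{equation}
\end{lemma}

\begin{proof}
Induct on $|S|$, and write $r_S$ for the sum in \eqref{eq.corr}. Since $I$ is acyclic, it is enough to check that $r_S$ is closed and lies in $I$.

If $S=\{i\}$, then $r_S=T\circ_i\Delta$ is closed. It changes sign when we exchange the two inputs of a block $j\neq i$. By \eqref{eq.sym}, its image in $\Frob_1$ is therefore zero.

If $|S|\geq2$, then $r_S\in I$ because $I$ is an ideal. By induction and \eqref{eq.odd},
\[
dr_S=-\sum_{i,j\in S,\ i\neq j}\bigl(t_{S\setminus\{i,j\}}\circ_j\Delta\bigr)\circ_i\Delta=0.\qedhere
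\]
\end{proof}

\section{The nonexistence of homomorphisms to \texorpdfstring{$\qloc$}{QLoc}}\label{sec.main}

\begin{theorem}\label{thm.main}
Let $\Pp$ be any resolution of $\Frob_1$. In each of the three chain models, there is no homomorphism of properads $\eta:\Pp\to\qloc$ for which $\eta(\mu)$ is nonzero on the cohomology of $\RR$ and $\eta(\Delta)$ is nonzero on the homology of $\RR$.
\end{theorem}

The standard multiplication and comultiplication are nonzero, so the case $\Pp=\shFrob$ gives \cite[Theorem~5.2]{JF13}. As in that theorem, translation invariance is not assumed.

\begin{proof}
Suppose that $\eta$ exists, and omit it from the notation. Then $T$ and the other $t_S$ act on cochains, as explained in Section~\ref{sec.qloc}. Equation \eqref{eq.corr} holds for these operators, and also trivially for $S=\emptyset$.

Take $p$ and $c\neq0$ from Lemma~\ref{lem.step}. For $S\subseteq\{1,2,3\}$, let $p_S$ be the exterior product of three $0$-cochains, of which the $i$th is $1\in A(1)$ if $i\in S$ and $p\in A(2)$ otherwise. For example, $p_{\{2\}}=p\otimes1\otimes p$. Define a $0$-cochain on $\RR^2$ by
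\[
\Phi=\sum_{S\subseteq\{1,2,3\}}t_S(p_S).
\]
Since $d1=0$ and $dp=\Delta(1)$, the Leibniz rule gives
\[
d\bigl(t_S(p_S)\bigr)=(dt_S)(p_S)+\sum_{i\notin S}(t_S\circ_i\Delta)(p_{S\cup\{i\}}).
\]
Sum over $S$ and collect the operations applied to each $p_S$. By \eqref{eq.corr} we get $d\Phi=0$. Hence $\Phi$ is constant.

Now evaluate $\Phi$ far from the diagonal. For $S\neq\emptyset$ the operation $t_S$ is quasilocal, so its contribution vanishes there by \eqref{eq.strip}. What remains is
\[
T(p\otimes p\otimes p)=(\nu\otimes\nu)\bigl(q(x_1,y_1)\,q(x_2,y_2)\,q(x_3,y_3)\bigr),
\qquad q(x,y)=p(x,y)-p(y,x).
\]
The cochain $q$ equals $c$ for $x-y\gg0$ and $-c$ for $x-y\ll0$. By \eqref{eq.local}, the output near $(x,y)$ depends only on the input where all the $x_i$ are within a fixed distance of $x$ and all the $y_i$ are within a fixed distance of $y$. There the input is the constant $c^3$ if $x-y\gg0$, and the constant $-c^3$ if $x-y\ll0$.

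Finally, $\mu(1\otimes1)$ is a closed $0$-cochain, hence a constant $\lambda$, and $\lambda\neq0$ by hypothesis. So $\nu\otimes\nu$ multiplies constants by $\lambda^4$. Therefore
\[
\Phi=\lambda^4c^3\ \text{ for }x-y\gg0,\qquad \Phi=-\lambda^4c^3\ \text{ for }x-y\ll0,
\]
and $\Phi$ is not constant. This is a contradiction.
\end{proof}

The proof shows where dioperads and properads differ. The element $T\circ_i\Delta$ is a sum of trees, so $t_{\{i\}}$ already exists in a dioperadic resolution. But $t_{\{i\}}\circ_j\Delta$ is a composition along two edges, which a dioperad does not have. It also shows why three blocks are needed. With one block there is no second block to antisymmetrize, and Lemma~\ref{lem.corr} fails. With two blocks the lemma holds, but $\Phi$ takes the same value on both sides of the diagonal. Feeding $\Delta$ into all three blocks gives a graph of genus two, the genus in which Johnson-Freyd found his obstruction.

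\end{document}
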